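\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\EO}{\mathrm{EO}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Schrijver's conjecture for large degrees]{A proof of Schrijver's conjecture on Eulerian orientations for large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schrijver's 1983 conjecture on the maximum number of Eulerian orientations of a simple graph with given degrees, provided the minimum degree exceeds an absolute constant. In particular, for every large even $d$, unions of cliques have the most Eulerian orientations per vertex among $d$-regular graphs of any order. For arbitrary degrees we obtain the conjectured bound up to a factor $1+O(d^{-2}\log d)$ for each vertex of degree $d$. This confirms a conjecture of Isaev, McKay, and Zhang on Pauling's estimate for the residual entropy. The proof treats the count as a canonical partition function and controls its logarithm by local terms.
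\end{abstract}

\maketitle

\section{Introduction}

Let $\EO(G)$ be the number of Eulerian orientations of a graph $G$, that is, orientations in which each vertex has equal in-degree and out-degree. Our graphs are finite and simple, and we call a graph \emph{even} if every degree $d_v$ is positive and even. If the constraints at different vertices were independent, then $\EO(G)$ would equal
\[
\widehat{\EO}(G)=\prod_{v\in V(G)}2^{-d_v/2}\binom{d_v}{d_v/2}\,.
\]
This is Pauling's estimate for the residual entropy of ice~\cite{Pauling}.

The extremal theory of $\EO(G)$ goes back to Schrijver~\cite{Schrijver}, who proved that
\[
\widehat{\EO}(G)\le \EO(G)\le\prod_{v}\binom{d_v}{d_v/2}^{1/2}\,.
\]
The upper bound holds for loopless multigraphs and is attained by two vertices joined by parallel edges. For simple graphs he proposed that cliques are extremal.

\begin{conj}[Schrijver~\cite{Schrijver}]\label{conjS}
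Every even graph $G$ satisfies
\[
\EO(G)\le\prod_{v\in V(G)}\EO(K_{d_v+1})^{1/(d_v+1)}\,.
\]
\end{conj}

Here $\EO(K_{d+1})$ counts labeled regular tournaments. McKay~\cite{McKay} found its asymptotics, but no closed form is known. The conjecture is immediate for $2$-regular graphs, and Srimani, Verstraete, and Yang~\cite{SVY} very recently proved it for $4$-regular graphs. To our knowledge it was open for $d$-regular graphs for every even $d\ge6$.

Las Vergnas~\cite{LasVergnas} improved Schrijver's upper bound for regular graphs, and Isaev, McKay, and Zhang~\cite{IMZtrees} used spanning trees to come within a constant factor per vertex of $\widehat{\EO}(G)$. The latter authors also singled out a weaker form of Conjecture~\ref{conjS}. They conjectured that $\EO(G)=e^{o(n)}\widehat{\EO}(G)$ for $d$-regular graphs on $n$ vertices as $d\to\infty$, and with Hasheminezhad~\cite{HIMZ} they proved this under restrictions on the number of short circuits.

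Our main result is that Conjecture~\ref{conjS} holds when the degrees are large, with no assumption of regularity and no relation between the degrees and the order. Let $c(G)$ be the number of components of $G$, and define the \emph{defect}
\[
\eta(G)=\sum_{v\in V(G)}\frac1{d_v+1}-c(G)\,.
\]
The defect is nonnegative, and it vanishes exactly when every component is complete.

\begin{theorem}\label{thmMain}
There is a constant $\delta_0$ such that every even graph $G$ of minimum degree at least $\delta_0$ satisfies
\[
\EO(G)\le e^{-\eta(G)/20}\prod_{v\in V(G)}\EO(K_{d_v+1})^{1/(d_v+1)}\,.
\]
In particular Conjecture~\ref{conjS} holds for $G$, with equality if and only if $G$ is a disjoint union of cliques.
\end{theorem}

The dependence on $\eta(G)$ is best possible apart from the constant $1/20$ (see Section~\ref{secExt}). We have not computed $\delta_0$, and we do not prove Conjecture~\ref{conjS} for all small degrees. For unrestricted degrees we have the following.

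\begin{theorem}\label{thmAll}
There is a constant $C$ such that every even graph $G$ satisfies
\[
\EO(G)\le\prod_{v}\EO(K_{d_v+1})^{1/(d_v+1)}\,e^{C(\log d_v)/d_v^2}
\quad\text{and}\quad
\log\frac{\EO(G)}{\widehat{\EO}(G)}\le\sum_v\frac{\log d_v+C}{d_v}\,.
\]
\end{theorem}

Together with Schrijver's lower bound, this proves the conjecture of Isaev, McKay, and Zhang in full. Cliques show that the rate $(\log d)/d$ is asymptotically sharp.

\subsection{New techniques}

Our treatment of nearly complete graphs loosely follows the work of Davies, Jenssen, and Perkins~\cite{DJP} on the Upper Matching Conjecture. They regard a count with a prescribed number of particles as a partition function in the canonical ensemble, and divide out the count for non-interacting particles. They then expand the logarithm of the quotient. Its leading terms depend only on small subgraphs, and a strict gap in those terms outweighs the tail. This yields an exact extremal result without an exact formula for the extremal value.

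Eulerian orientations form a canonical ensemble with one prescribed particle number for each vertex, since $\EO(G)$ is a coefficient of $\prod_{uv\in E}(z_u+z_v)$. The corresponding quotient is
\[
\Xi(G)=\EO(G)/\widehat{\EO}(G)\,.
\]
It is a polymer partition function on even subgraphs~\cite{Nagle,BC}, in which a $k$-cycle of a $d$-regular graph has weight $(d-1)^{-k}$. However, the $k$-cycles of a large clique have total weight about $1/(2k)$, so the geometric tail bound used in~\cite{DJP} is not available. We bound $\Xi(G)$ in two other ways.

For general graphs we relax the constraints one at a time and expand each resulting factor separately. All terms of this expansion have the same sign, so truncating it gives an inequality. The first term is a variance, which we bound using only paths of length at most two. A suitable order of relaxation turns connectivity into a gap proportional to $\eta(G)$.

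For nearly complete graphs this gap is too small. There we expand around a Gaussian model, and compare $G$ with the clique in such a way that the error is itself proportional to $\eta(G)$.

\subsection{Related work}

The stability of $\prod_{uv}(z_u+z_v)$ has been used to give a proof of Schrijver's lower bound; see the survey of Csikv\'ari and Schweitzer~\cite{CS}. We use it for upper bounds. Averaging a chain rule over a random order follows Radhakrishnan's proof of Bregman's theorem~\cite{Rad}. The integral in Section~\ref{secDense} is the one studied by McKay~\cite{McKay} and by Isaev, McKay, and Zhang~\cite{IMZcumulant}, who obtained a full cumulant expansion for good expanders. Lemma~\ref{lemClique} below follows from~\cite{IMZcumulant}, but we include a short proof because we need a version for both parities of $n$.

\subsection{Organization}

Section~\ref{secOutline} reduces both theorems to two propositions. Section~\ref{secExpansion} develops the expansion for a single constraint, and Section~\ref{secGeneral} applies it to general graphs. Section~\ref{secDense} treats nearly complete graphs. Section~\ref{secExt} discusses sharpness and small degrees.

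\section{Proof outline for Theorem~\ref{thmMain}}\label{secOutline}

All implied constants are absolute. For even $d\ge0$ let $b_d=2^{-d}\binom d{d/2}$ and $\beta_d=-\log b_d$. For $d\ge 2$, Stirling's formula gives
\begin{equation}\label{eqBeta}
\beta_d=\frac12\log\frac{\pi d}2+\frac1{4d}+O(d^{-3})\,.
\end{equation}
If $p(G)$ is the probability that a uniformly random orientation of $G$ is Eulerian, then
\[
\log\Xi(G)=\log p(G)+\sum_v\beta_{d_v}\,.
\]
Put
\[
\omega(d)=\log\Xi(K_{d+1})\,,\qquad S(G)=\sum_v\frac{\omega(d_v)}{d_v+1}\,,\qquad R(G)=\sum_v\frac{\log d_v}{d_v^2}\,.
\]
In this notation Conjecture~\ref{conjS} says that $\log\Xi(G)\le S(G)$. We need one estimate for cliques and two upper bounds.

\begin{lemma}\label{lemClique}
We have $\omega(d)=\log d+c_0+O(1/d)$, where $c_0=\frac12\log\frac\pi2-\frac34$.
\end{lemma}

\begin{prop}\label{propGeneral}
Every connected even graph $G$ satisfies
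\[
\log\Xi(G)\le S(G)-\eta(G)/10+O(R(G))\,.
\]
\end{prop}

\begin{prop}\label{propDense}
If $n$ is large enough and $G$ is a connected even graph on $n$ vertices with $\eta(G)\le n^{-3/4}$, then $\log\Xi(G)\le S(G)-\eta(G)$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmAll}]
The quantities $\log\Xi$, $S$, $R$ and $\eta$ are additive over components, so we may assume that $G$ is connected. Theorem~\ref{thmAll} then follows from Proposition~\ref{propGeneral} and Lemma~\ref{lemClique}.

For Theorem~\ref{thmMain}, let $G$ have $n>\delta_0$ vertices. Since $G$ is connected,
\begin{equation}\label{eqEta}
\eta(G)=\sum_v\Bigl(\frac1{d_v+1}-\frac1n\Bigr)\,.
\end{equation}
By Proposition~\ref{propDense} we may assume that $\eta(G)>n^{-3/4}$. The vertices with $d_v+1>n/2$ contribute $O(n^{-1}\log n)=O(n^{-1/4}\log n)\,\eta(G)$ to $R(G)$. Every other vertex satisfies
\[
\frac{\log d_v}{d_v^2}\le\frac{4\log\delta_0}{\delta_0}\Bigl(\frac1{d_v+1}-\frac1n\Bigr)\,.
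\]
So for large $\delta_0$ the error term in Proposition~\ref{propGeneral} is at most $\eta(G)/20$.
\end{proof}

\section{Expansion in the canonical ensemble}\label{secExpansion}

Orient the edges of $G$ independently and uniformly at random. For $B\subseteq V(G)$, let $Y_B$ be the number of edges directed out of $B$ minus the number directed into $B$. We call $B$ \emph{balanced} if $Y_B=0$. Let $\partial B$ be the number of edges with exactly one end in $B$, which is even when $G$ is even. We write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$, so that $b_d=\langle\cos^d\theta\rangle$.

\begin{lemma}\label{lemFactor}
Let $G$ be any graph, and let $B,B_1,\dots,B_r$ be disjoint vertex sets with $\partial B=2k$. Suppose that the event $\cE$ that $B_1,\dots,B_r$ are all balanced has positive probability. Then there are $w_1,\dots,w_k\in[0,1]$ such that
\[
\E\bigl[e^{i\theta Y_B}\mid\cE\bigr]=\prod_{j=1}^k(1-w_j\sin^2\theta)
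\quad\text{and}\quad \Var(Y_B\mid\cE)=2\sum_{j=1}^kw_j\,.
\]
\end{lemma}

\begin{proof}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Differentiating a stable polynomial, or giving a variable a real value, produces a polynomial that is stable or zero~\cite[Lemma 2.4]{Wagner}. The same is therefore true of extracting the coefficient of a power of one variable.

Assign a variable $z$ to $B$, a variable $z_i$ to each $B_i$, and a variable $z_0$ to the set of remaining vertices. For each edge between two different sets take the sum of the two corresponding variables, and multiply these sums together. The product is stable, and its monomials record how many edges are directed out of each set. Extract the coefficient of $\prod_{i\ge1}z_i^{\partial B_i/2}$ and put $z_0=1$. This gives a nonzero real-rooted polynomial $F(z)$, whose coefficient of $z^j$ is proportional to $\P(Y_B=2j-2k\mid\cE)$.

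Reversing all edges shows that $F(z)=z^{2k}F(1/z)$. If $0$ is a root of multiplicity $m$, then there are $2k-2m$ other roots, and they are negative and closed under inversion. Hence $F$ is a multiple of $z^m\prod_{j=1}^{k-m}(z^2+t_jz+1)$ with all $t_j\ge2$. Evaluating $z^{-k}F(z)/F(1)$ at $z=e^{2i\theta}$ gives the product formula, with $w_j=4/(t_j+2)$ for $j\le k-m$ and $w_j=0$ otherwise. The variance is read off from the coefficient of $\theta^2$.
\end{proof}

The logarithm of this product is $-\sum_{\ell\ge1}\ell^{-1}\bigl(\sum_jw_j^\ell\bigr)\sin^{2\ell}\theta$. We may discard the terms with $\ell\ge2$, or bound them by convexity in terms of the first. These two options give the two parts of the next lemma. Let
\[
g(s)=-\log\bigl\langle e^{-(s/2)\sin^2\theta}\bigr\rangle\quad\text{and}\quad\kappa_d=\frac12+\frac{24}d\,.
\]

\begin{lemma}\label{lemProb}
In the setting of Lemma~\ref{lemFactor}, let $\rho=\P(Y_B=0\mid\cE)$ and suppose that $\Var(Y_B\mid\cE)\ge s$.
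\begin{enumerate}
\item[(i)] We have $\log\rho\le-g(s)$.
\item[(ii)] If $\partial B=d>0$ and $s=yd$ with $1/4\le y\le1$, then $\beta_d+\log\rho\le\kappa_d\log(1/y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fourier inversion gives $\rho=\langle\prod_j(1-w_j\sin^2\theta)\rangle$, and (i) follows.

For (ii), let $X$ be binomial with parameters $k=d/2$ and $y$. By the AM--GM inequality,
\[
\rho\le\bigl\langle(1-y+y\cos^2\theta)^k\bigr\rangle=\E\, b_{2X}\,.
\]
The sequence $(m+\frac14)b_{2m}^2$ is increasing, since $(4m+5)(2m+1)^2=(4m+1)(2m+2)^2+1$. Using this and the identity $y(k-m)\P(X=m)=(1-y)(m+1)\P(X=m+1)$, we get
\[
\Bigl(\frac\rho{b_d}\Bigr)^2\le1+\E\,\frac{k-X}{X+1/4}=1+\frac{1-y}y\,\E\Bigl[\frac{X}{X-3/4}\mathbf 1_{X\ge1}\Bigr]\,.
\]
For $X\ge1$ we have $X/(X-3/4)\le1+6/(X+1)$. Also $\E[1/(X+1)]\le1/(ky)\le8/d$. By Bernoulli's inequality,
\[
\Bigl(\frac\rho{b_d}\Bigr)^2\le1+\frac{1-y}y\Bigl(1+\frac{48}d\Bigr)\le y^{-(1+48/d)}\,.\qedhere
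\]
\end{proof}

We next bound the variance in terms of short paths. Write $e(B,B')$ for the number of edges between $B$ and $B'$.

\begin{lemma}\label{lemVar}
Let $G$ be even, let $B,B'$ be two parts of a partition of $V(G)$, and let $\cE$ be the event that all the other parts are balanced. Let $U$ be the set of vertices $u\notin B\cup B'$ that form singleton parts and have $\alpha_u\ge1$ neighbors in $B$ and $\alpha'_u\ge1$ neighbors in $B'$. Then
\[
\Var(Y_B\mid\cE)\ge e(B,B')+\sum_{u\in U}\frac{\alpha_u\alpha'_u}{\alpha_u+\alpha'_u}\cdot\frac{d_u}{d_u-1}\,.
\]
\end{lemma}

\begin{proof}
The event $\cE$ has positive probability because $G$ has an Eulerian orientation. For $u\in U$ let $E_u$ be the set of edges between $u$ and $B\cup B'$. For $e\in E_u$ let $\xi_e=1$ if $e$ is directed into $u$, and $\xi_e=-1$ otherwise. We first show that
\begin{equation}\label{eqCov}
\E[\xi_e\xi_{e'}\mid\cE]\le-\frac1{d_u-1}\qquad\text{for distinct }e,e'\in E_u\,.
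\end{equation}

Let $\cE'$ be the event $\cE$ with the constraint at $u$ omitted. It does not depend on $e$ or $e'$. Let $\phi$ be the characteristic function, given $\cE'$, of the imbalance of $u$ in $G-e-e'$. Then
\[
\P(Y_{\{u\}}=0\mid\cE')=\langle\phi\cos^2\theta\rangle
\quad\text{and}\quad
\E\bigl[\xi_e\xi_{e'}\mathbf 1_{Y_{\{u\}}=0}\mid\cE'\bigr]=-\langle\phi\sin^2\theta\rangle\,.
\]
By Lemma~\ref{lemFactor}, $\phi$ is a product of $d_u/2-1$ factors $\cos^2\theta+(1-w_j)\sin^2\theta$. It is therefore a nonnegative combination of the functions $\cos^{2l}\theta\sin^{2m}\theta$ with $l+m=d_u/2-1$. Integration by parts gives
\[
\frac{\langle\cos^{2l}\theta\sin^{2m+2}\theta\rangle}{\langle\cos^{2l+2}\theta\sin^{2m}\theta\rangle}=\frac{2m+1}{2l+1}\ge\frac1{d_u-1}\,,
\]
which proves~\eqref{eqCov}.

Now reveal the sums $\sigma_u=\sum_{e\in E_u}\xi_e$, and the directions of all edges except those between $B$ and $B'$ and those in the sets $E_u$. This information determines whether $\cE$ holds. Given it, the edges between $B$ and $B'$ are uniform, the signs on each $E_u$ are uniform subject to their sum, and all these choices are independent. Write $a_u=\alpha_u+\alpha'_u$. By the variance formula for sampling without replacement, the conditional variance of $Y_B$ is
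\[
e(B,B')+\sum_{u\in U}\frac{\alpha_u\alpha'_u}{a_u-1}\Bigl(1-\frac{\sigma_u^2}{a_u^2}\Bigr)\,.
\]
By~\eqref{eqCov} we have $\E[\sigma_u^2\mid\cE]\le a_u-a_u(a_u-1)/(d_u-1)$, so that
\[
1-\frac{\E[\sigma_u^2\mid\cE]}{a_u^2}\ge\frac{a_u-1}{a_u}\cdot\frac{d_u}{d_u-1}\,.
\]
The law of total variance completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{propGeneral} for general graphs}\label{secGeneral}

Let $G$ be a connected even graph and set $\gamma=1/10$. Order the vertices as $v_1,\dots,v_n$ and let $A_i=\{v_1,\dots,v_i\}$. Link two vertices of $A_i$ if their distance in $G$ is at most two, and call the resulting components the \emph{blocks} of $A_i$. Let $\cP_i$ be the partition of $V(G)$ into the blocks of $A_i$ and singletons. Let $p_i$ be the probability that all its parts are balanced. Then $p_0=p(G)$, and $p_n=1$ since $A_n$ is a single block. Hence
\begin{equation}\label{eqChain}
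\log\Xi(G)=\sum_{i=1}^n\Bigl(\beta_{d_{v_i}}+\log\frac{p_{i-1}}{p_i}\Bigr)\,.
\end{equation}

For $v=v_i$ and a neighbor $u$ of $v$, define
\[
y_{uv}=\begin{cases}1&\text{if }u\in A_{i-1},\\[2pt]
\dfrac{a-1}a\cdot\dfrac{d_u}{d_u-1}&\text{if $u\notin A_{i-1}$, where }a=|N(u)\cap A_i|.\end{cases}
\]
Thus $y_{uv}=0$ if the closed neighborhood $N[u]$ misses $A_{i-1}$, and $1/2\le y_{uv}\le1$ otherwise. Let $t_v$ be the number of neighbors $u$ with $y_{uv}=0$. Let $q_v$ be the number of blocks of $A_{i-1}$ within distance two of $v$. Adding $v$ changes the number of blocks by $1-q_v$, so
\begin{equation}\label{eqBlocks}
\sum_v(1-q_v)=1\,.
\end{equation}

\begin{lemma}\label{lemStep}
There is a constant $d_1$ such that if $v=v_i$ has degree $d\ge d_1$, then
\[
\beta_d+\log\frac{p_{i-1}}{p_i}\le\frac{t_v}d(\beta_d-\gamma)+\frac{\kappa_d}d\sum_{u:\,y_{uv}>0}\log\frac1{y_{uv}}+\gamma(1-q_v)\,.
\]
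For $d<d_1$ the same inequality holds with $O(1)$ added to the right side.
\end{lemma}

\begin{proof}
The last assertion is clear, since $p_{i-1}\le p_i$ and $q_v\le d$. If $q_v=0$, both sides equal $\beta_d$. So assume that $q=q_v\ge1$ and that $d$ is large.

The function $g$ is concave by H\"older's inequality. Since $\langle e^{-\frac14\sin^2\theta}\rangle\le1-\frac18+\frac3{256}$, we have $g(1/2)>0.11$. Since $|\sin\theta|\ge2|\theta|/\pi$ on $[-\pi/2,\pi/2]$, we have $g(s)\ge\frac12\log s-O(1)$. These bounds and~\eqref{eqBeta} show that for large $d$,
\begin{equation}\label{eqg}
g(m/2)\ge\frac md\beta_d+\gamma\qquad\text{for }1\le m\le d/2\,,
\end{equation}
because by concavity it is enough to check $m=1$ and $m=d/2$.

Let $B_1,\dots,B_q$ be the blocks of $A_{i-1}$ within distance two of $v$. Let $N_j$ be the set of neighbors $u$ of $v$ for which $N[u]$ meets $B_j$. A closed neighborhood meets at most one block, so the sets $N_j$ partition $\{u:y_{uv}>0\}$. Each is nonempty. Put $m_j=|N_j|$ and number the blocks so that $m_1$ is largest.

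We pass from $\cP_{i-1}$ to $\cP_i$ in $q$ steps, where step $j$ merges $B=\{v\}\cup B_1\cup\dots\cup B_{j-1}$ with $B'=B_j$. If all the other parts are balanced, then so is $B\cup B'$. Therefore $p_{i-1}/p_i=\rho_1\cdots\rho_q$, where $\rho_j$ is the probability at step $j$ that $B$ is balanced, given that all parts other than $B$ and $B'$ are.

A vertex $u\in N_j$ either lies in $B'$, or is a singleton part whose only neighbor in $B$ is $v$ and whose other neighbors in $A_i$ all lie in $B'$. By Lemma~\ref{lemVar}, the conditional variance of $Y_B$ at step $j$ is at least $\sum_{u\in N_j}y_{uv}\ge m_j/2$. Whenever $m_j\le d/2$, and in particular for all $j\ge2$, Lemma~\ref{lemProb}(i) and~\eqref{eqg} give
\begin{equation}\label{eqSmall}
\log\rho_j\le-\frac{m_j}d\beta_d-\gamma\,.
\end{equation}

Put $\tau=1-m_1/d$ and $\Lambda=\sum_{u\in N_1}\log(1/y_{uv})$. We claim that
\begin{equation}\label{eqFirst}
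\beta_d+\log\rho_1\le\tau(\beta_d-\gamma)+\kappa_d\Lambda/d\,.
\end{equation}
If $m_1\le d/2$ this follows from~\eqref{eqSmall}. Otherwise $y=\frac1d\sum_{u\in N_1}y_{uv}$ is at least $1/4$. Jensen's inequality, together with $\Lambda\le m_1\log2$ and $\tau<1/2$, gives
\[
\log\frac1y\le\log\frac d{m_1}+\frac\Lambda{m_1}\le3\tau+\frac\Lambda d\,.
\]
Now~\eqref{eqFirst} follows from Lemma~\ref{lemProb}(ii) with $B=\{v\}$, since $3\kappa_d\le\beta_d-\gamma$ for large $d$.

Adding~\eqref{eqFirst} to the inequalities~\eqref{eqSmall} for $j\ge2$, and using $t_v=d-\sum_jm_j$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propGeneral}]
Choose the order uniformly at random. Fix adjacent vertices $u,v$ and write $D=d_u$. For $1\le a\le D$, the probability that $v$ precedes $u$ and is the $a$th vertex of $N(u)$ is $\frac{D+1-a}{D(D+1)}$. Thus
\[
\P(y_{uv}=0)=\frac1{D+1}\quad\text{and}\quad\E\Bigl[\mathbf 1_{y_{uv}>0}\log\frac1{y_{uv}}\Bigr]=\frac{T(D)}{D+1}\,,
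\]
where
\begin{align*}
T(D)&=\sum_{a=2}^D\frac{D+1-a}D\log\frac{a(D-1)}{(a-1)D}\\
&=\frac{\log D!}D+\frac{D-1}2\log\Bigl(1-\frac1D\Bigr)=\log D-\frac32+O\Bigl(\frac{\log D}D\Bigr)\,.
\end{align*}
By~\eqref{eqChain}, \eqref{eqBlocks} and Lemma~\ref{lemStep},
\begin{equation}\label{eqAverage}
\log\Xi(G)\le\gamma+\sum_v\sum_{u\in N(v)}\frac{\beta_{d_v}-\gamma+\kappa_{d_v}T(d_u)}{d_v(d_u+1)}+O(R(G))\,.
\end{equation}

Let $L(x)=\log x+c_0-\gamma$. Consider an edge $uv$ and put $m=\min(d_u,d_v)$. By~\eqref{eqBeta} and the estimate for $T$, its two terms in~\eqref{eqAverage} add up to
\[
\frac{L(d_u)+L(d_v)}{d_ud_v}+O\Bigl(\frac{\log m}{m^3}\Bigr)\,.
\]
Moreover,
\[
\frac{L(d_u)+L(d_v)}{d_ud_v}=\frac{L(d_u)}{d_u^2}+\frac{L(d_v)}{d_v^2}-\Bigl(\frac{L(d_u)}{d_u}-\frac{L(d_v)}{d_v}\Bigr)\Bigl(\frac1{d_u}-\frac1{d_v}\Bigr)\,.
\]
If $m\ge6$ the last product is nonnegative, because $L(x)/x$ decreases for $x\ge6$. If $m<6$ it is $O(1)$ and can be absorbed in the error term. Charging each edge to an end of smaller degree shows that the errors total $O(R(G))$. Hence, by Lemma~\ref{lemClique},
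\[
\log\Xi(G)\le\gamma+\sum_v\frac{L(d_v)}{d_v}+O(R(G))=\gamma+\sum_v\frac{\omega(d_v)-\gamma}{d_v+1}+O(R(G))\,.
\]
The right side equals $S(G)-\gamma\eta(G)+O(R(G))$.
\end{proof}

\section{Proof of Proposition~\ref{propDense} for nearly complete graphs}\label{secDense}

This section is independent of the previous two, and it also proves Lemma~\ref{lemClique}. Throughout, $n$ is large and $G$ is a connected even graph on $[n]$ with $\eta=\eta(G)\le n^{-3/4}$. By~\eqref{eqEta}, every degree is at least $n^{3/4}/2$, and $G$ has at most $n^2\eta/2\le n^{5/4}$ non-edges.

The imbalances of the vertices are even integers with sum zero. Fixing $\theta_n=0$, Fourier inversion therefore gives
\[
p(G)=\pi^{1-n}\int_{(-\pi/2,\pi/2]^{n-1}}\prod_{uv\in E(G)}\cos(\theta_u-\theta_v)\,d\theta\,.
\]
Let $Q$ be the convex set on which $\theta_n=0$ and $|\theta_u-\theta_v|\le1$ for all $u,v$. For any graph $H$ on $[n]$, even or not, put
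\[
Z(H)=\pi^{1-n}\int_Q\prod_{uv\in E(H)}\cos(\theta_u-\theta_v)\,d\theta\,.
\]

\begin{lemma}\label{lemLocal}
We have $p(G)=(1+O(n^{-3}))Z(G)$.
\end{lemma}

\begin{proof}
Sample $\theta\in(\mathbb R/\pi\mathbb Z)^n$ with density proportional to $\prod_{uv\in E(G)}|\cos(\theta_u-\theta_v)|$. By rotation invariance, it suffices to show that all the angles lie in an arc of length $1$ with probability $1-O(n^{-3})$.

Integrating over a cube of side $1/n$ shows that the normalizing constant is at least $e^{-O(n\log n)}$. Since $|\cos x|\le e^{-\frac12\sin^2x}$, with probability $1-O(e^{-n})$ the sum of $\sin^2(\theta_u-\theta_v)$ over the edges is at most $n^{5/4}$. In that case the sum over all pairs is at most $2n^{5/4}$, so some vertex $w$ has $\sum_u\sin^2(\theta_u-\theta_w)\le4n^{1/4}$. Thus some arc $I$ of length $1/10$ contains all but at most $\sqrt n$ of the angles.

Fix $v$ and condition on the other angles. Suppose that some arc of length $1/10$ contains all but at most $\sqrt n$ of them, and choose such an arc $I_v$ using only those angles. The conditional density of $\theta_v$ is proportional to $F(x)=\prod_{u\in N(v)}|\cos(x-\theta_u)|$. At distance at least $1/4$ from $I_v$ we have $F\le\cos(1/4)^{d_v-\sqrt n}$. On the other hand, $\log|\cos|$ is integrable, so by Jensen's inequality the average of $F$ over $I_v$ is at least $\cos(1/10)^{d_v}e^{-O(\sqrt n)}$. As $d_v\ge n^{3/4}/2$, the angle $\theta_v$ is within $1/4$ of $I_v$ with conditional probability $1-O(n^{-4})$.

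Take a union bound over $v$. When $I$ exists, every $I_v$ exists and meets $I$. So with probability $1-O(n^{-3})$ all the angles lie in an arc of length $\frac1{10}+2(\frac1{10}+\frac14)<1$.
\end{proof}

For the clique, the first term of the cumulant expansion is accurate enough.

\begin{lemma}\label{lemZK}
For $n$ of either parity, $Z(K_n)=(2/\pi)^{(n-1)/2}\,n^{-(n-2)/2}\,e^{-1/2+O(1/n)}$.
\end{lemma}

\begin{proof}
Let $\psi(x)=\log\cos x+x^2/2$ for $|x|\le1$, and $\psi(x)=0$ otherwise. Then $\psi\le0$ and $\psi(x)=-x^4/12+O(x^6)$ on $\mathbb R$. Let $\zeta_1,\dots,\zeta_n$ be independent centered Gaussians of variance $1/n$. The density of $(\zeta_v-\zeta_n)_v$ is proportional to $\exp(-\frac12\sum_{u<v}(\theta_u-\theta_v)^2)$, and this quadratic form has determinant $n^{n-2}$. With $\Psi=\sum_{u<v}\psi(\zeta_u-\zeta_v)$ we therefore have
\[
Z(K_n)=(2/\pi)^{(n-1)/2}\,n^{-(n-2)/2}\bigl(\E\, e^\Psi+O(n^2e^{-n/4})\bigr)\,,
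\]
where the error accounts for the complement of $Q$.

Single edges give $\E\Psi=-\binom n2n^{-2}+O(1/n)=-\frac12+O(1/n)$. Disjoint edges give independent terms, so only the $O(n^3)$ connected pairs of edges contribute to $\Var\Psi$. Each contributes $O(n^{-4})$. Finally $\Psi-\E\Psi$ is bounded above by a constant, so $\E\, e^{\Psi-\E\Psi}=1+O(\Var\Psi)=1+O(1/n)$.
\end{proof}

Define
\[
\omega^*_n=\log Z(K_n)+\frac n2\log\frac{\pi(n-1)}2+\frac n{4(n-1)}\,.
\]
Lemmas~\ref{lemLocal} and~\ref{lemZK} and equation~\eqref{eqBeta} give
\begin{equation}\label{eqStar}
\omega_n^*=\log n+c_0+O(1/n)\,,\qquad\omega(n-1)=\omega_n^*+O(n^{-2})\quad\text{for odd }n\,.
\end{equation}
This proves Lemma~\ref{lemClique}.

The defect can be as small as a constant times $n^{-2}$, so we must compare $G$ with $K_n$ directly. We use the following inequality of Brascamp and Lieb~\cite[Theorem 5.1]{BL}. Suppose that a probability measure $\mu$ has a log-concave density with respect to a non-degenerate centered Gaussian measure $\nu$. Then $\E_\mu|\ell-\E_\mu\ell|^k\le\E_\nu|\ell|^k$ for every linear functional $\ell$ and every $k\ge1$.

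\begin{lemma}\label{lemDelete}
We have
\[
\log\frac{Z(G)}{Z(K_n)}\le\frac12\sum_v\log\frac{n-1}{d_v}+O(\eta)\,.
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, give each edge of $G$ weight $c_{uv}=1$ and each non-edge weight $c_{uv}=1-t$, and put $c_{vv}=0$. The weighted degrees are $D_v=n-1-t(n-1-d_v)\ge d_v$. Let $Z_t$ be $\pi^{1-n}$ times the integral of $\prod_{u<v}\cos(\theta_u-\theta_v)^{c_{uv}}$ over $Q$, and let $\mu_t$ be the associated probability measure. Then $Z_0=Z(K_n)$, $Z_1=Z(G)$, and
\[
\frac d{dt}\log Z_t=\sum_{uv\notin E(G)}\E_{\mu_t}\bigl[-\log\cos(\theta_u-\theta_v)\bigr]\,.
\]

The function $\psi$ is even and concave on $[-1,1]$. So $\mu_t$ has an even log-concave density with respect to the Gaussian measure proportional to $\exp(-\frac12\sum_{u<v}c_{uv}(\theta_u-\theta_v)^2)$. Let $r_{uv}$ be the variance of $\theta_u-\theta_v$ under that Gaussian measure. Since $-\log\cos x\le x^2/2+x^4$ on $[-1,1]$, the Brascamp--Lieb inequality gives
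\[
\E_{\mu_t}\bigl[-\log\cos(\theta_u-\theta_v)\bigr]\le r_{uv}/2+3r_{uv}^2\,.
\]

The variance $r_{uv}$ is an effective resistance, which we estimate in the manner of~\cite{LRH}. The matrix $M=(c_{uv}/\sqrt{D_uD_v})$ has eigenvalue $1$ with eigenvector $(\sqrt{D_v})_v$. Also
\[
\operatorname{tr}M^2\le\sum_{u,v}\frac{c_{uv}}2\bigl(D_u^{-2}+D_v^{-2}\bigr)=\sum_v\frac1{D_v}\le\sum_v\frac1{d_v}\le\frac54\,.
\]
Every other eigenvalue $\lambda$ thus has $|\lambda|\le1/2$, and so $(1-\lambda)^{-1}\le1+\lambda+2\lambda^2$. Let $x$ be the vector with entry $D_u^{-1/2}$ at $u$, entry $-D_v^{-1/2}$ at $v$, and zeros elsewhere. It is orthogonal to $(\sqrt{D_v})_v$. Inverting $I-M$ on the orthogonal complement of this vector, we get
\[
r_{uv}=x^{\mathsf T}(I-M)^{-1}x\le|x|^2+x^{\mathsf T}Mx+2|Mx|^2\,.
\]
Here $x^{\mathsf T}Mx=-2c_{uv}/(D_uD_v)\le0$, and
\[
|Mx|^2=\sum_w\frac1{D_w}\Bigl(\frac{c_{wu}}{D_u}-\frac{c_{wv}}{D_v}\Bigr)^2\le\frac54\bigl(D_u^{-2}+D_v^{-2}\bigr)\,.
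\]
It follows that $r_{uv}\le D_u^{-1}+D_v^{-1}+O(D_u^{-2}+D_v^{-2})$, and hence
\[
\frac d{dt}\log Z_t\le\sum_v(n-1-d_v)\Bigl(\frac1{2D_v}+O(D_v^{-2})\Bigr)\,.
\]
Integrating over $t$ gives the stated main term, with error $O\bigl(\sum_v(\frac1{d_v}-\frac1{n-1})\bigr)=O(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propDense}]
If $G$ is complete there is equality. Otherwise $\eta\ge2n^{-2}$ by~\eqref{eqEta}. Separating the degrees above and below $n/2$ shows that $\sum_vd_v^{-3}=O(n^{-2}+\eta)=O(\eta)$. Lemmas~\ref{lemLocal} and~\ref{lemDelete} and equation~\eqref{eqBeta} now give
\begin{equation}\label{eqDenseUpper}
\log\Xi(G)\le\omega_n^*+O(\eta)\,.
\end{equation}

To bound $S(G)$ from below, fix $v$ and put $k=d_v+1$. If $k=n$, then $n$ is odd, and $\omega(d_v)/k=\omega_n^*/n+O(n^{-3})$ by~\eqref{eqStar}. If $k<n$, then~\eqref{eqStar} gives
\[
\frac{\omega(d_v)}k-\frac{\omega_n^*}n=\frac{\log k+c_0}k-\frac{\log n+c_0}n+O(k^{-2})\ge\bigl(\log k-O(1)\bigr)\Bigl(\frac1k-\frac1n\Bigr)\,,
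\]
where we used $\log(n/k)\le n/k-1$ and $k^{-2}\le2(\frac1k-\frac1n)$. Summing over $v$ and recalling that $k\ge n^{3/4}/2$, we obtain
\[
S(G)\ge\omega_n^*+\Bigl(\frac34\log n-O(1)\Bigr)\eta\,.
\]
For large $n$ this exceeds the right side of~\eqref{eqDenseUpper} by at least $\eta$.
\end{proof}

\section{Extensions}\label{secExt}

We first show that the gap in Theorem~\ref{thmMain} has the right form. Take $m\ge2$ copies of $K_{d+1}$, delete an edge $x_iy_i$ from the $i$th copy, and add the edges $y_ix_{i+1}$ cyclically. The resulting $d$-regular graph $G$ has $\eta(G)=m-1$. In an Eulerian orientation all the new edges point the same way around the cycle, so
\[
\EO(G)=2\bigl(\EO(K_{d+1})/2\bigr)^m=2^{-\eta(G)}\EO(K_{d+1})^m\,.
\]
Thus the constant $1/20$ cannot be replaced by anything larger than $\log2$.

The lemmas of Section~\ref{secExpansion} hold for all degrees, and they also give exact results when the degrees are small. We illustrate this with the first regular case beyond~\cite{SVY}.

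\begin{theorem}\label{thmSix}
Conjecture~\ref{conjS} holds, with strict inequality, for every connected $6$-regular graph on $n\ge26$ vertices.
\end{theorem}

\begin{proof}
Order the vertices so that each $v_i$ with $i\ge2$ has an earlier neighbor, and use the notation of Section~\ref{secGeneral}. Every $A_i$ is then a single block. Put $\Delta_v=\sum_{u\in N(v)}(1-y_{uv})$.

For $v=v_i$ with $i\ge2$, apply Lemmas~\ref{lemFactor} and~\ref{lemVar} with $B=\{v\}$ and $B'=A_{i-1}$. They give $2(w_1+w_2+w_3)\ge6-\Delta_v$. An edge between $B$ and $B'$ contributes a factor $\cos\theta$ to the characteristic function, so we may assume that $w_1=1$. Let $z=1-(w_2+w_3)/2$, so that $0\le z\le\min(1,\Delta_v/4)$. Then
\[
\frac{p_{i-1}}{b_6\,p_i}\le\frac{\langle\cos^2\theta\,(\cos^2\theta+z\sin^2\theta)^2\rangle}{b_6}=1+\frac{2z}5+\frac{z^2}5\le e^{0.48z}\le e^{0.12\Delta_v}\,.
\]
The first vertex contributes $\beta_6=\log3.2\le0.12\Delta_{v_1}+0.444$ to~\eqref{eqChain}, as $\Delta_{v_1}=6$.

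A vertex with $k$ earlier neighbors contributes $\sum_{a=1}^k\frac{6-a}{5a}$ to $\sum_v\Delta_v$. This expression is concave in $k$, and the average value of $k$ is $3$. Hence $\sum_v\Delta_v\le1.6n$ and $\log\Xi(G)\le0.192n+0.444$. On the other hand $\EO(K_7)=2640$, so $S(G)=\frac n7\log(2640/2.5^7)>0.2092n$. The result follows for $n\ge26$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
M.~Borb\'enyi and P.~Csikv\'ari, \emph{Counting degree-constrained subgraphs and orientations}, Discrete Mathematics \textbf{343} (2020), 111842.

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, Journal of Functional Analysis \textbf{22} (1976), 366--389.

\bibitem{CS}
P.~Csikv\'ari and \'A.~Schweitzer, \emph{A short survey on stable polynomials, orientations and matchings}, Acta Mathematica Hungarica \textbf{166} (2022).

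\bibitem{DJP}
E.~Davies, M.~Jenssen, and W.~Perkins, \emph{A proof of the Upper Matching Conjecture for large graphs}, arXiv:2004.06695 (2020).

\bibitem{HIMZ}
M.~Hasheminezhad, M.~Isaev, B.~D. McKay, and R.-R. Zhang, \emph{On Pauling's residual entropy estimate for regular graphs with growing degree}, preprint (2025).

\bibitem{IMZtrees}
M.~Isaev, B.~D. McKay, and R.-R. Zhang, \emph{Correlation between residual entropy and spanning tree entropy of ice-type models on graphs}, preprint (2024).

\bibitem{IMZcumulant}
M.~Isaev, B.~D. McKay, and R.-R. Zhang, \emph{Cumulant expansion for counting Eulerian orientations}, Journal of Combinatorial Theory, Series B \textbf{172} (2025).

\bibitem{LasVergnas}
M.~Las~Vergnas, \emph{An upper bound for the number of Eulerian orientations of a regular graph}, Combinatorica \textbf{10} (1990), 61--65.

\bibitem{LRH}
U.~von Luxburg, A.~Radl, and M.~Hein, \emph{Hitting and commute times in large random neighborhood graphs}, Journal of Machine Learning Research \textbf{15} (2014), 1751--1798.

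\bibitem{McKay}
B.~D. McKay, \emph{The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs}, Combinatorica \textbf{10} (1990), 367--377.

\bibitem{Nagle}
J.~F. Nagle, \emph{Lattice statistics of hydrogen bonded crystals. I. The residual entropy of ice}, Journal of Mathematical Physics \textbf{7} (1966), 1484--1491.

\bibitem{Pauling}
L.~Pauling, \emph{The structure and entropy of ice and of other crystals with some randomness of atomic arrangement}, Journal of the American Chemical Society \textbf{57} (1935), 2680--2684.

\bibitem{Rad}
J.~Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, Journal of Combinatorial Theory, Series A \textbf{77} (1997), 161--164.

\bibitem{Schrijver}
A.~Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica \textbf{3} (1983), 375--380.

\bibitem{SVY}
S.~Srimani, J.~Verstraete, and J.~Yang, \emph{Counting Eulerian orientations in regular graphs}, arXiv:2611.29726 (2026).

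\bibitem{Wagner}
D.~G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bulletin of the American Mathematical Society \textbf{48} (2011), 53--84.

\end{thebibliography}
\end{document}
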